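\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\boldsymbol B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\sa}{\mathsf a}
\newcommand{\sm}{\mathsf m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Sharp Lipschitz constant under a small Carleson condition]{The sharp Lipschitz constant in the Dirichlet problem for parabolic operators satisfying a small Carleson condition}
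\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the spatial Lipschitz constant $L$ of a time-varying domain may be if a small Carleson condition on the coefficients of $u_t-\di(A\nabla u)-\B\cdot\nabla u=0$ is to imply solvability of the $L^p$ Dirichlet problem for $2\le p\le\infty$. In every dimension $n\ge2$ the exact condition is $\arctan L<\Theta(2,\kappa)$. Here $\kappa$ bounds the ratio of the eigenvalues of the symmetric part of $A$, and $\Theta$ is an explicit integral. Smallness is required only of the Carleson norm and of the motion of the boundary in time. In two space dimensions we find the exact threshold $\Theta(p,\kappa)$ for each $1<p<\infty$. Counterexamples exist at and above the threshold. We also show that the planar formula does not extend to $n\ge3$ when $p\ne2$.
\end{abstract}

\maketitle

\section{Introduction}

Two classical facts about the elliptic Dirichlet problem lie behind this paper. For constant real coefficients, the problem with $L^2$ data is solvable on every Lipschitz domain \cite{Da,JK1}. For coefficients whose oscillation satisfies a Carleson condition, it is solvable in $L^p$ for some large $p$ \cite{KP}, and for a prescribed $p$ if both the Carleson norm and the Lipschitz constant of the domain are small \cite{DPP}. We ask how much of the second smallness assumption is needed.

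We study this question for the parabolic equation
\begin{equation}\label{E:pde}
u_t-\di(A\nabla u)-\B\cdot\nabla u=0
\end{equation}
on a time-varying domain $\Omega\subset\R^n\times\R$. With $\delta$ the parabolic distance to $\partial\Omega$, the Carleson condition concerns the measure
\begin{equation}\label{E:mu}
d\mu=\Big[\delta^{-1}\Big(\osc_{B_{\delta/2}(X,t)}A\Big)^2+\delta\sup_{B_{\delta/2}(X,t)}|\B|^2\Big]\,dX\,dt .
\end{equation}
Dindo\v s and Hwang \cite[Theorem 3.1]{DH} proved $L^p$ solvability for $2\le p\le\infty$ when the Carleson norm of $\mu$, the Lipschitz constant $L$ of the boundary and its half derivative in time are all sufficiently small. Dindo\v s, Dyer and Hwang \cite{DDH} reached every $p>1$, and replaced smallness of $L$ by closeness to VMO of the gradient of the graph function. In both results the boundary must be almost flat at small scales. Without smallness one has solvability for some large $p$ \cite{HL2,Rn}.

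Large $L$ is understood mainly for constant coefficients. The heat equation is $L^2$ solvable on all Lipschitz cylinders \cite{FS}. By Hofmann and Lewis \cite{HL1}, this remains true for time-varying graphs with arbitrary $L$ and small half derivative in time, and that smallness cannot be dropped. For the Laplacian, Feneuil, Li and Zhuge \cite{FLZ} recently showed that $L^p$ solvability is stable under small bi-Lipschitz deformations of any Lipschitz graph domain.

Our main result replaces the unspecified small bound on $L$ in \cite{DH} by the optimal one. Let $\kappa\ge1$ bound the ratio of the largest to the smallest eigenvalue of the symmetric part of $A$. Put
\[
q=\frac p{p-1},\qquad s=q-1,\qquad k=\frac{\kappa-1}{\kappa+1},
\]
\begin{equation}\label{E:Theta}
\Theta(p,\kappa)=\int_0^{\arccos k}\frac{1-k\cos\omega}{s(1-k^2)+2k(\cos\omega-k)}\,d\omega .
\end{equation}
If $p=2$ and $n\ge2$, or if $n=2$ and $1<p<\infty$, then a small Carleson norm implies $L^p$ solvability on all slowly moving domains with Lipschitz constant $L$ \emph{if and only if}
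\[
\arctan L<\Theta(p,\kappa).
\]
These are Theorems \ref{T:1} and \ref{T:2}. For $p=2$ this allows every $L$ when $\kappa=1$, and exactly those $L<1.027\ldots$ when $\kappa=2$.

One would like the same formula for all $n$ and $p$. Theorem \ref{T:3} shows that it is false for $n\ge3$ and $p\neq2$. In that case we obtain upper and lower bounds, but we do not determine the threshold.

The reason for a threshold is the following. A matrix with small Carleson norm can change by a large amount, provided it does so over many scales. Where the boundary is flat, such a change preserves the flux of the Green function but not its gradient. So the Rellich identities of the individual constant matrices do not fit together. We replace them by one function of the flux and of the direction of the gradient, which is superharmonic for all admissible matrices at once. In the plane this leads to Pucci's extremal equation in a sector.

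Several ingredients come from earlier work. Homogeneous superharmonic functions are the classical route to sharp constants for conjugate functions \cite{Pi}. For the planar Laplacian, the threshold is the one given by conformal mapping \cite{Ke1}. Singular homogeneous solutions of Pucci's equation were studied in \cite{ASS}, and computed in planar sectors by Leoni \cite{Le}. Our comparison with frozen problems is in the spirit of \cite{DLM}, and integration by parts along the gradient of a Green function is used in \cite{FL}. The counterexamples follow the pattern of Wolff's iteration \cite{Wo}. Domelevo and Petermichl \cite{DP} showed that a perturbation in two independent directions destroys the one-dimensional sharp constant for the vector Riesz transform. Theorem \ref{T:3}(i) is a phenomenon of the same kind.

Section 2 fixes definitions, and Section 3 states the theorems and reduces them to lemmas. Section 4 constructs the superharmonic function. Section 5 compares solutions with those of frozen problems. The main estimate is proved in Section 6 and converted into solvability in Section 7. The counterexamples are in Section 8.

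\section{Preliminaries}

\subsection{Admissible parabolic domains}
We write $(X,t)=(x_0,x,t)\in\R\times\R^{n-1}\times\R$, with $n\ge2$. Balls $B_r$ and distances refer to the metric $(|X-X'|^2+|t-t'|)^{1/2}$. For a ball centred on $\partial\Omega$ we put $\Delta_r=B_r\cap\partial\Omega$. For $z=(x_z,t_z)\in\R^{n-1}\times\R$ let
\[
Q_r(z)=\{(x,t):|x-x_z|<r,\ |t-t_z|<r^2\}.
\]
The symbols $\nabla$ and $D^2$ denote spatial derivatives, $\partial_0=\partial/\partial x_0$, and $S:H=\tr(SH)$.

\begin{definition}\label{D:dom}
Let $L>0$ and $0\le\eta\le1$. An open set $\Omega\subset\R^n\times\R$ is admissible with character $(L,\eta,r_0,d)$ if its time slices are nonempty domains of diameter at most $d$, and the following holds at each boundary point. After a translation of that point to the origin and a spatial rotation, $\Omega$ coincides in $\{|x_0|<2(L+1)r_0\}\times Q_{r_0}(0)$ with $\{x_0>\psi(x,t)\}$, where
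\begin{gather}
|\psi(x,t)-\psi(x',t')|\le L|x-x'|+\eta|t-t'|^{1/2},\label{E:lip}\\
\fint_{Q_r(z)}\int_{|t'-t_z|<r^2}\frac{|\psi(x,t)-\psi(x,t')|^2}{|t-t'|^2}\,dt'\,dx\,dt\le\eta^2\label{E:LM}
\end{gather}
for all $Q_r(z)\subset Q_{r_0}(0)$.
\end{definition}

Condition \eqref{E:LM} is the localized Lewis--Murray condition of \cite[Section 2.1]{DDH}. Its left side is controlled by the square of the constant that is assumed small in \cite{DH}. We have simply separated the spatial constant $L$ from the temporal constant $\eta$. The measure $\sigma$ on $\partial\Omega$ is the surface measure of the time slices, integrated in $t$.

\subsection{The operator and $L^p$ solvability}
Let $\cS$ be the set of symmetric matrices with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$, the largest being at most $\kappa$ times the smallest. This set is compact and convex. We assume that $A$ and $\B$ are real and measurable, and that
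\begin{equation}\label{E:ell}
\tfrac12(A+A^T)\in\cS,\qquad |A|+\delta|\B|\le M_0 .
\end{equation}
One can always take $\kappa=\Lambda/\lambda$. We let $\|\mu\|_{C}$ be the supremum of $\mu(B_r\cap\Omega)/\sigma(\Delta_r)$ over $r\le r_0$. An \emph{adjoint solution} is a function $g$ such that, for all test functions $\phi$,
\begin{equation}\label{E:adj}
\int\big(g\phi_t+A\nabla\phi\cdot\nabla g-g\,\B\cdot\nabla\phi\big)\,dX\,dt=0 .
\end{equation}

Let $N(u)$ be the non-tangential maximal function of $u$, for cones of any fixed aperture. For $f\in C_c(\partial\Omega)$ let $u\in C(\overline\Omega)$ be the solution of \eqref{E:pde} with boundary values $f$ that vanishes for large negative $t$. It is unique by the maximum principle. Under our hypotheses it exists: truncate $\B$ near the boundary and pass to the limit, using the uniform boundary continuity given by Lemma \ref{L:decay}. The \emph{$L^p$ Dirichlet problem is solvable} if
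\[
\|N(u)\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}\qquad\text{for all such }f.
\]

\subsection{Pullback transformation and Carleson condition}\label{S:pull}
In this subsection and in Sections 5--7 we assume $\|\mu\|_C\le\eta^2$. Implicit constants depend on $n,p,L,\lambda,\Lambda,\kappa$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\eta$, uniformly when these parameters are fixed. Local statements refer to boxes inside a small fixed multiple of a chart. We extend $\psi$ to $\R^{n-1}\times\R$ preserving \eqref{E:lip}.

As in \cite{HL1,DH}, let $P_y$ be a smooth, compactly supported parabolic approximate identity, and put
\[
\Psi(y,\cdot)=P_{\gamma_0y}*\psi,\qquad \rho(y,x,t)=(y+\Psi(y,x,t),x,t).
\]
We fix $\gamma_0=\gamma_0(n,L)$ so small that $J=1+\Psi_y\in[\frac12,\frac32]$. Then $\delta\circ\rho\approx y$. We write $Y=(y,x)$ and $T_r(z)=(0,r)\times Q_r(z)$, and we often identify a function on $\Omega$ with its pullback.

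Let $\sa^*(Y,t)$ be the supremum of $|\sa|$ over the Whitney neighbourhood $|Y'-Y|<y/8$, $|t'-t|<y^2/64$. Set
\[
\|\sa\|_{\cC}^2=\sup_{z,r}\ r^{-n-1}\int_{T_r(z)}(\sa^*)^2\,\frac{dY\,dt}y .
\]
This norm dominates $\sup|\sa|$. It changes by a bounded factor if the Whitney neighbourhoods are enlarged. The next lemma is a local form of \cite[Lemma A]{HL2}.

\begin{lemma}\label{L:Psi}
Let $\sm=(\nabla\Psi,y\nabla^2\Psi)$, with derivatives taken in $Y$. Then
\[
\|y\Psi_t\|_\cC+\|y^2\sm_t\|_\cC\lesssim\eta,\qquad \sup|\sm|+\|y\nabla\sm\|_\cC\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $K_y$ denote the parabolic dilate of a smooth, compactly supported kernel. The entries of $y\Psi_t$ and $y^2\sm_t$ have the form $y\,\partial_t(K_y*\psi)$. Such a function, and its Whitney supremum, is bounded by $C/y$ times the mean of $|\psi(x',t')-\psi(x',t'')|$ over a box of size comparable to $y$. Squaring and integrating in $dy/y$ produces the kernel $|t'-t''|^{-2}$, so \eqref{E:LM} gives the first bound.

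Each entry of $\sm$ or $y\nabla\sm$ is a sum of such functions and of functions $K_y*\nabla_x\psi$. In the case of $y\nabla\sm$ the latter kernels have mean zero. The second bound is then the standard Carleson estimate for the bounded function $\nabla_x\psi$.
\end{proof}

Mollify $A$ at a small multiple of the scale $\delta$, and let $S$ be the symmetric part of the result. Then $S$ is smooth, with values in $\cS$. The antisymmetric part of the mollified matrix acts as a drift, whose size is bounded by its gradient. We move it into $\B$, which does not change the operator. After this change, in a chart,
\begin{equation}\label{E:alpha}
\alpha:=|A-S|+y|\B|+y|\nabla S|+y^2|S_t|+y|\Psi_t|+y^2|\sm_t|
\quad\text{has}\quad\|\alpha\|_\cC\lesssim\eta .
\end{equation}
The pullbacks of \eqref{E:pde} and \eqref{E:adj} are
\begin{equation}\label{E:pull}
Ju_t=\di(\mathbf A\nabla u)+\mathbf b\cdot\nabla u,\qquad -(Jg)_t=\di(\mathbf A^T\nabla g-g\mathbf b).
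\end{equation}
Here $\mathbf A=J(D_Y\rho)^{-1}A(D_Y\rho)^{-T}$ and $\mathbf b=J(D_Y\rho)^{-1}\B+\Psi_te_0$. In particular $y|\mathbf b|+y^2|J_t|\lesssim\alpha$.

\section{The Main Results}

\begin{theorem}\label{T:1}
Suppose that $n\ge2$ and $p=2$, or that $n=2$ and $1<p<\infty$. Assume
\[
\arctan L<\Theta(p,\kappa).
\]
Then there are $\eta>0$ and $p_0<p$, depending only on $n,p,L,\lambda,\Lambda,\kappa$, with the following property. If $\Omega$ has character $(L,\eta,r_0,d)$, the coefficients satisfy \eqref{E:ell}, and $\|\mu\|_C\le\eta^2$, then the $L^{\tilde p}$ Dirichlet problem for \eqref{E:pde} is solvable for all $p_0<\tilde p\le\infty$. The constant in the estimate depends only on the parameters above and on $\tilde p,r_0,d,M_0$.
\end{theorem}

The condition on $L$ cannot be weakened, even at the endpoint.

\begin{theorem}\label{T:2}
Let $n\ge2$ and $1<p<\infty$, and assume $\arctan L\ge\Theta(p,\kappa)$. For every $\eta>0$ there are a cylinder $\Omega=\mathcal O\times\R$ of character $(L,0,r_0,d)$ and a symmetric matrix $A\in C^\infty(\mathcal O)$ with eigenvalues in $[1,\kappa]$ such that, with $\B=0$:
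\begin{itemize}
\item[(i)] $\|\mu\|_C\le\eta^2$, and the Carleson norm on balls of radius at most $r$ tends to $0$ with $r$;
\item[(ii)] the $L^p$ Dirichlet problem is not solvable, either for \eqref{E:pde} on $\Omega$ or for $\di(A\nabla u)=0$ on $\mathcal O$.
\end{itemize}
\end{theorem}

For $n\ge3$, Theorem \ref{T:1} covers every $p>2$ when $\arctan L<\Theta(2,\kappa)$, and Theorem \ref{T:2} bounds the threshold from above for every $p$. The last theorem gives further information in these dimensions.

\begin{theorem}\label{T:3}
Let $n\ge3$, $1<p<\infty$ and $p\ne2$.
\begin{itemize}
\item[(i)] If $\Theta(p,\kappa)\le\pi/2$, the conclusion of Theorem \ref{T:2} holds for some $L$ with $\arctan L<\Theta(p,\kappa)$.
\item[(ii)] There is $c=c(n,\kappa)>0$ such that the conclusion of Theorem \ref{T:1} holds if $p<2$ and $L\le c(p-1)$.
\end{itemize}
\end{theorem}

\noindent{\it Remark.} The function $\Theta$ is continuous and strictly increasing in $p$, and $\Theta(p,\kappa)\le\Theta(p,1)=\frac\pi2(p-1)$. Hence (ii) has the right order as $p\to1$. For isotropic matrices $A=a(X,t)I$, Theorem \ref{T:1} with $p=2$ allows every $L$. One computes $\Theta(2,2)=\sqrt2-\arctan(1/\sqrt2)$. Since $\Theta\to\infty$ as $p\to\infty$, in the plane all Lipschitz constants are allowed exactly when $p$ is at least the root of $\Theta(p,\kappa)=\pi/2$.

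Taking $p=2$ and $\kappa=\Lambda/\lambda$ recovers the solvability theorem of \cite{DH}. Domains with very large $L$ and $\nabla\psi$ close to VMO are covered by \cite{DDH} and not by Theorem \ref{T:1}.
\medskip

\noindent{\it Proof of Theorem \ref{T:1} and Theorem \ref{T:3}(ii).}
Lemma \ref{L:weight}, respectively Lemma \ref{L:small}, provides an $s$-weight of aperture $L'>L$. As noted after Definition \ref{D:w}, there is then an $s'$-weight of the same aperture for some $s'>s$. Lemma \ref{L:main}, applied with $s'$, gives the conclusion with $p_0=1+1/s'$. \qed
\medskip

\noindent{\it Proof of Theorem \ref{T:2}.}
Given $\tilde q>q$, choose $q_1\in(q,\tilde q)$. The angle \eqref{E:Theta} corresponding to $q_1$ is strictly less than $\arctan L$. Lemma \ref{L:plane}, with $q_1$ in place of $q$ and $\theta_1=0$, gives a $\tilde q$-expanding function. Now apply Lemma \ref{L:iter}. \qed
\medskip

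\noindent{\it Proof of Theorem \ref{T:3}(i).}
Write $\Theta=\Theta(p,\kappa)$. By Lemma \ref{L:three} there is a cell at $m=0$, with $|\nabla\varphi|<\tan(\Theta/2)$, for which $b_0$ satisfies \eqref{E:exp} with exponent $q$. The same strict inequality holds for $b_{\theta_1}$ if $\theta_1\in(0,\Theta/2)$ is small. By Jensen's inequality it then holds for every exponent $\tilde q>q$. Choose $L$ with $\Theta-\theta_1<\arctan L<\Theta$. Lemma \ref{L:plane} covers all $m\ne0$, so $b_{\theta_1}$ is $\tilde q$-expanding for every $\tilde q>q$. Apply Lemma \ref{L:iter}. \qed

\section{A superharmonic function of the gradient}

\begin{definition}\label{D:w}
An $s$-weight of aperture $L'$ is a smooth positive function $\Phi$, homogeneous of degree $-s$, defined near the cone $\{\xi=(\xi_0,\xi')\neq0:|\xi'|\le L'\xi_0\}$, with the following property. For every $S\in\cS$ the function
\[
F(\xi)=F(S,\xi)=(S\xi\cdot\xi)^s\,\Phi(\xi)
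\]
satisfies
\[
\cQ(H):=\tr\big(D^2F(\xi)\,HSH\big)<0
\]
for all $\xi$ in the cone and all symmetric $H\ne0$ with $S:H=0$.
\end{definition}

If $S$ is constant and $S:D^2V=0$, then $S:D^2[F(\nabla V)]=\cQ(D^2V)$. So the definition says that $F(\nabla V)$ is superharmonic. By compactness and homogeneity, a weight satisfies
\begin{equation}\label{E:Q}
\cQ(H)\le|\xi|^{s-2}\big(-c|H|^2+C(S:H)^2\big)
\end{equation}
for all symmetric $H$. For the same reason $\Phi^{s'/s}$ is an $s'$-weight when $s'$ is close to $s$.

\subsection{The planar equation}
Put
\[
\cH(v)=s^2+\frac{2qk}{1-k^2}\Big(ks+\sqrt{s^2+(1-k^2)v^2}\Big),
\]
and let $f$ be the even analytic solution of
\begin{equation}\label{E:ode}
f''=-\cH(f'/f)\,f,\qquad f(0)=1,\quad f'(0)=0 .
\end{equation}
The function $v=-f'/f$ solves $v'=v^2+\cH(v)$. Hence $f$ is positive, and decreases to $0$, on an interval of length $\int_0^\infty dv/(v^2+\cH(v))$. The substitution $v=s\sin\omega/(\cos\omega-k)$ gives $\cH=s^2+2qks/(\cos\omega-k)$ and turns this integral into \eqref{E:Theta}. Thus the first zero of $f$ is $\Theta(p,\kappa)$.

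\begin{lemma}\label{L:2d}
In $\R^2$ let $\Phi=|\xi|^{-s}\tilde f(\theta)$ in polar coordinates, with $\tilde f>0$. Fix $\xi$. For $S$ positive definite and $H$ symmetric with $S:H=0$,
\begin{equation}\label{E:2d}
\cQ(H)=|\det H|\,\adj S:D^2F .
\end{equation}
If $\tilde f''\le-\cH(\tilde f'/\tilde f)\tilde f$ at $\xi$, then $\adj S:D^2F<0$ for every $S$ whose eigenvalue ratio is less than $\kappa$. If $\tilde f''=-\cH(\tilde f'/\tilde f)\tilde f$ at $\xi$, then $\adj S:D^2F=0$ for some $S$ with eigenvalues $1$ and $\kappa$.
\end{lemma}

\begin{proof}
The matrix $S^{1/2}HS^{1/2}$ is traceless, so its square is scalar. This gives $HSH=|\det H|\adj S$, and \eqref{E:2d} follows.

Since $\Phi$ is homogeneous of degree $-s$, in the variable $\zeta=S^{1/2}\xi$ we have $\Delta(|\zeta|^{2s}\Phi)=|\zeta|^{2s}\Delta\Phi$. So at $|\xi|=1$, in the frame $(\xi,\xi^\perp)$,
\[
\adj S:D^2F=(S\xi\cdot\xi)^s\,\adj S:D^2\Phi=(S\xi\cdot\xi)^s\,S:\mathsf M,\qquad
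\mathsf M=\begin{pmatrix}\tilde f''-s\tilde f&q\tilde f'\\ q\tilde f'&qs\tilde f\end{pmatrix}.
\]
The maximum of $S:\mathsf M$ over matrices of trace $2$ and eigenvalue ratio at most $\kappa$ is
\[
\tr\mathsf M+k\sqrt{(\mathsf M_{11}-\mathsf M_{22})^2+4\mathsf M_{12}^2},
\]
and it is attained at ratio $\kappa$. This expression increases strictly with $\tilde f''$. Solving a quadratic equation shows that it vanishes exactly when $\tilde f''=-\cH(\tilde f'/\tilde f)\tilde f$. When it is nonpositive the square root is nonzero, because $\mathsf M_{22}>0$. So a smaller ratio gives a negative value.
\end{proof}

\subsection{Existence of weights}

\begin{lemma}\label{L:weight}
Under the assumptions of Theorem \ref{T:1} there is an $s$-weight of some aperture $L'>L$.
\end{lemma}

\begin{proof}
Choose $L'>L$ and $\kappa'>\kappa$ with $\arctan L'<\Theta(p,\kappa')$. In this proof $k$, $\cH$ and $f$ correspond to $\kappa'$. Put $\Phi=|\xi|^{-s}f(\theta)$, where $\theta$ is the angle between $\xi$ and $e_0$. If $n=2$, Lemma \ref{L:2d} finishes the proof.

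Let $n\ge3$ and $s=1$. We claim that the restriction of $\Phi$ to every plane through the origin satisfies the differential inequality of Lemma \ref{L:2d}. Along a great circle we have $\theta'=c\in[-1,1]$ and $\theta''=(1-c^2)\cot\theta$. With $v=-f'/f$, the claim therefore reads
\[
c^2\cH(v)+(1-c^2)\,v\cot\theta\ge\cH(cv).
\]
The point $\theta=0$ follows by continuity. Since $\cH$ is a concave function of $v^2$, we have $\cH(cv)\le\cH(v)-(1-c^2)\frac v2\cH'(v)$. So it suffices to prove
\begin{equation}\label{E:tan}
v\cot\theta\ge E(v):=\cH(v)-\tfrac v2\cH'(v).
\end{equation}

Put $R=\sqrt{1+(1-k^2)v^2}$, $b=2k/(1-k^2)$ and $a=1+2kb$. Then
\[
\cH=a+2bR,\qquad E=a+b(R+R^{-1}),\qquad E-vE'=a+b(3R^{-1}-R^{-3}).
\]
Using $2kbv^2=b^2(R^2-1)$ we find
\begin{multline*}
(E-vE')(v^2+\cH)-(E^2+v^2)\\
=b(3R^{-1}-R^{-3})v^2+ab(R^{-1}-R^{-3})+3b^2(1-R^{-2})\ge0 .
\end{multline*}
Hence
\[
\frac d{dv}\arctan\frac vE=\frac{E-vE'}{E^2+v^2}\ge\frac1{v^2+\cH}=\frac{d\theta}{dv}.
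\]
Integration from $v=0$ gives \eqref{E:tan}, and the claim follows.

Now let $S\in\cS$, let $\xi$ be a unit vector in the cone, and let $e\perp\xi$ be a unit vector. Apply Lemma \ref{L:2d} in the plane spanned by $\xi$ and $e$, with $S$ compressed to that plane. As $F$ is homogeneous of degree one, $D^2F\,\xi=0$, and the conclusion of the lemma becomes $D^2F\,e\cdot e<0$. Thus $\cQ(H)\le-c|\Pi H|^2$, where $\Pi$ is the projection onto $\xi^\perp$. If $\Pi H=0$, then $H$ is a multiple of $\xi\otimes\xi$, and $S:H=0$ forces $H=0$.
\end{proof}

\begin{lemma}\label{L:small}
For $s\ge1$ there is an $s$-weight of aperture $c(n,\kappa)/s$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that the eigenvalues of $S$ lie in $[1,\kappa]$. Let $m=\xi'/\xi_0$, $\Phi_1=\xi_0^{-1}(1-K|m|^2)$ and $F_1=(S\xi\cdot\xi)\Phi_1$. Suppose that $K$ is large, $|m|\le1/K$ and $\xi_0=1$. Then $F_1\approx1$, $|\nabla F_1|\le C$ and $D^2_{\xi'}F_1\le-KI$. By homogeneity $D^2F_1\le-cK\Pi$, with $\Pi$ as above. Also $|H|\le C|\Pi H|$ when $S:H=0$. So for $F=F_1^s$ we get
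\[
\cQ(H)\le sF_1^{s-2}(-cK+Cs)|H|^2 .
\]
Take $K$ to be a large multiple of $s$, and $\Phi=\Phi_1^s$.
\end{proof}

\section{Basic results and boundary estimates}

\subsection{Constant coefficients}
Let $S_0\in\cS$ and $D=\{x_0>\psi_0(x)\}$, where $\psi_0$ is $L$-Lipschitz on $\R^{n-1}$. We use the following known facts, all with uniform constants.

(a) Up to a factor, there is a unique positive solution $V$ of $S_0:D^2V=0$ in $D$ that vanishes on $\partial D$. It satisfies the Carleson estimate and is H\"older continuous up to the boundary. When $V$ is extended by zero, the positive measure $S_0:D^2V$ gives a surface ball of radius $r$ a mass comparable to $r^{n-2}$ times the value of $V$ at height $r$ above it. See \cite[Chapter 1]{Ke2}. By uniqueness and equicontinuity, the normalized $V$ depends continuously on $(S_0,\psi_0)$, for locally uniform convergence.

(b) We have $|\nabla_xV|\le L\,\partial_0V$ and $\partial_0V\approx V/\dist(\cdot,\partial D)$. Indeed, $V$ is a limit of multiples of the bounded solutions in $\{\psi_0<x_0<\psi_0+R\}$ with boundary values $0$ and $1$. By the maximum principle these increase in each direction $(e_0,e')$ with $e_0\ge L|e'|$, which gives the first bound. The second follows from Harnack's inequality for $\partial_0V$ and the H\"older decay of $V$.

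(c) Let $v$ solve $\pm v_t=S_0:D^2v$ in a boundary box of unit size in $D\times\R$, and vanish on $\partial D\times\R$. Normalize $V$ at unit scale. Then $v/V$ is H\"older continuous in the box of half the size, with norm at most $C\|v\|_{L^2}$ \cite{FGS,FSY}. For $v$ of variable sign, the comparison principle gives $|v|\le C\|v\|_{L^2}V$, and one applies the result for positive solutions after adding a multiple of $V$.

(d) Let $D'$ be a bounded Lipschitz domain, $v\in W_0^{1,2}(D')$ and $0<a<1$. Then
\[
\int_{D'}|\nabla v|^2\dist(\cdot,\partial D')^{a-1}\le C\int_{D'}|S_0:D^2v|^2,
\]
where $C$ depends on $a$ and on the Lipschitz character. This combines the $H^{(3-a)/2}$ estimate of \cite[Theorem 0.5]{JK2} with the fractional Hardy inequality \cite[Theorem 1.4.4.4]{Gr}.

\subsection{Freezing the operator and the domain}
Let $\|g\|_{z,r}$ be the square root of the mean of $g^2$ over $T_r(z)$. A \emph{null solution} in $T_r(z)$ is a solution of one of the equations \eqref{E:pull} with $g,\nabla g\in L^2$ locally up to $y=0$, and with zero trace there. For small $\eta$, Hardy's inequality absorbs the terms containing $\mathbf b$ and $J_t$ in the energy estimate. Hence
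\begin{equation}\label{E:cac}
\int_{T_{r/2}(z)}\big(|\nabla g|^2+y^{-2}g^2\big)\lesssim r^n\|g\|_{z,r}^2 .
\end{equation}
On a Whitney box the lower order coefficients are bounded after rescaling, so the interior estimates of De Giorgi, Nash and Moser hold there.

Fix $z$ and $r$, and put $S_{z,r}=S(\rho(r,z))$. The \emph{frozen} equations are the pullbacks under $\rho(\cdot,t_z)$ of $\pm v_t=S_{z,r}:D^2v$. Their coefficients $J_0$ and $\mathbf A_0$ do not depend on $t$. Let $V_{z,r}$ be the pullback of the function in (a) for $S_{z,r}$ and $\psi(\cdot,t_z)$, normalized by $\|V_{z,r}\|_{z,r}=1$. The distance between the true and the frozen problem is measured by
\[
\fd(Y,t)=\alpha+|S-S_{z,r}|+|\sm(Y,t)-\sm(Y,t_z)| .
\]
By \eqref{E:alpha} and Lemma \ref{L:Psi},
\begin{equation}\label{E:d}
\fd\lesssim\min(1,\eta r^2/y^2)\qquad\text{on }T_r(z).
\end{equation}

\begin{lemma}\label{L:freeze}
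For every null solution $g$ in $T_r(z)$ there is a frozen null solution $g'$ in $T_{r/2}(z)$ such that, for $0<a<1$,
\[
\|g-g'\|_{z,r/2}^2\le C_a\,r^{-n}\int_{T_{r/2}(z)}\fd^2\big(|\nabla g|^2+y^{-2}g^2\big)(y/r)^{1-a}.
\]
\end{lemma}

\begin{proof}
Let $r=1$. By \eqref{E:pull}, the function $\tilde g=Jg/J_0$ satisfies
\[
\pm J_0\tilde g_t-\di(\mathbf A_0\nabla\tilde g)=\di E_1+E_2,\qquad |E_1|+y|E_2|\lesssim\fd\,(|\nabla g|+|g|/y).
\]
Let $w$ be the energy solution of this equation in $T_{1/2}(z)$ with zero data on the parabolic boundary. Put $g'=\tilde g-w$.

Given $\phi\in L^2$, let $v$ solve the dual frozen problem with source $\phi$ and zero data. The frozen elliptic operator is self-adjoint and independent of $t$, so $\|v_t\|_2+\|\di(\mathbf A_0\nabla v)\|_2\lesssim\|\phi\|_2$. Apply (d) on each time slice, and then Hardy's inequality in $y$. This gives
\[
\int\big(|\nabla v|^2+y^{-2}v^2\big)y^{a-1}\le C_a\|\phi\|_2^2 .
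\]
By duality, $\|w\|_2^2\le C_a\int(|E_1|^2+y^2E_2^2)y^{1-a}$. Finally, $|\tilde g-g|\lesssim\fd|g|$.
\end{proof}

\begin{lemma}\label{L:decay}
There is $a\in(0,1)$ such that, for small $\eta$, null solutions in $T_r(z)$ satisfy
\[
|g|\lesssim(y/r)^a\|g\|_{z,r}\qquad\text{on }T_{3r/4}(z).
\]
Moreover $\|g-g'\|_{z,r/2}\lesssim e(z,r)\|g\|_{z,r}$, where
\[
e(z,r)^2=r^{-n-1}\int_{T_{r/2}(z)}(\fd^*)^2\,(y/r)^a\,\frac{dY\,dt}y .
\]
The function $e$ satisfies
\begin{equation}\label{E:e}
\sup e=o(1),\qquad \int_{Q_R}\int_0^Re(z,r)^2\,\frac{dr}r\,dz=o(1)\,R^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{L:freeze} with exponent $1/2$, together with \eqref{E:cac} and \eqref{E:d}, gives $\|g-g'\|_{z,r/2}\le o(1)\|g\|_{z,r}$. By (a) and (c), $\|g'\|_{z,r/M}\le CM^{-c}\|g'\|_{z,r/2}$. So $\|g\|_{z,r/M}\le\frac12\|g\|_{z,r}$ for a fixed large $M$ and small $\eta$. Iterating at each boundary point and using the interior estimates, we get the first assertion. For the second, apply Lemma \ref{L:freeze} with this $a$, and use the first assertion and the Caccioppoli inequality on each Whitney box.

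The bound on $\sup e$ follows from \eqref{E:d}. For the integral bound, let $\mathsf f$ be any function with $y|\nabla\mathsf f|+y^2|\mathsf f_t|\le\sa$. Join a point of $T_{r/2}(z)$ vertically to height $r$, and then to $(r,z)$. With enlarged Whitney neighbourhoods on the right, this gives
\[
\big(\mathsf f-\mathsf f(r,z)\big)^*(y,x,t)\lesssim\int_y^r\sa^*(y',x,t)\,\frac{dy'}{y'}+\sa^*(r,z).
\]
Square this and integrate against $r^{-n-1}(y/r)^{a'}dY\,dt/y$, where $a'>0$. By Hardy's inequality the inner integral may be replaced by $\sa^*(y,x,t)$. Then integrate in $dz\,dr/r$. Since $\int_y^\infty(y/r)^{a'}dr/r=1/a'$, the result is at most $C\|\sa\|_\cC^2R^{n+1}$. The same is true if $\mathsf f$ is evaluated at time $t_z$ in place of $t$.

Taking $\mathsf f=S$ shows that the first two terms of $\fd$ contribute $O(\eta^2)R^{n+1}$. For the last term fix $\eps>0$. Where $y<\eps r$, take $\mathsf f=\sm$ at both times, with $a'=a/2$. This contributes $O(\eps^{a/2})R^{n+1}$. Where $y\ge\eps r$, the term is at most $C_\eps$ times the supremum of $\alpha$ over an $\eps$-dependent Whitney neighbourhood of $(r,z)$. This contributes $C_\eps\eta^2R^{n+1}$. Choose first $\eps$ and then $\eta$.
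\end{proof}

\section{An estimate of the non-tangential maximal function of an adjoint solution}

The purpose of this section is the following lemma. In it, $N^h$ denotes the maximal function truncated at height $h$.

\begin{lemma}\label{L:N}
Suppose that an $s$-weight of aperture $L'>L$ exists. If $\eta$ is small enough, then every adjoint null solution $g$ in $T_r(z)$ satisfies
\[
\Big(\fint_{Q_{cr}(z)}N^{cr}(g/\delta)^q\Big)^{1/q}\le C_\eta\,r^{-1}\|g\|_{z,r}.
\]
\end{lemma}

By scaling we assume $z=0$, $r=1$ and $\|g\|_{0,1}\le1$. Let $V=V_{0,1}$. The function $J_0V/J$ solves the adjoint equation up to a term $\di E$ with $|E|\lesssim\fd V/y$. By (d), applied to $V$ times a cutoff, $\int_{T_1}V^2y^{-5/2}\lesssim1$. Hence $\|E\|_{L^2(T_1)}=o(1)$ by \eqref{E:d}. Correcting by an energy solution with zero data, we obtain an adjoint null solution $G_0$ with $\|G_0-V\|_{0,1}=o(1)$.

By linearity it is enough to prove the estimate for $G=G_0$ and for $G=G_0+\eta g$. In both cases
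\begin{equation}\label{E:start}
\|G-V_{0,1}\|_{0,1}=o(1).
\end{equation}

\subsection{Approximation by harmonic functions}
Put
\[
\cE_{z,r}(G,V)=\inf_{c\ge0}\frac{\|G-cV\|_{z,r}}{\|G\|_{z,r}},\qquad \cE(z,r)=\cE_{z,r}(G,V_{z,r}).
\]

\begin{lemma}\label{L:excess}
For $z\in Q_{1/2}$ and $r\le1/4$, the function $\cE$ satisfies the two bounds \eqref{E:e}.
\end{lemma}

\begin{proof}
Write $V=V_{z,r}$, normalize $\|G\|_{z,r}=1$, and suppose that $\cE=\cE(z,r)$ is small. Let $c$ be the minimizing constant, and let $G'$ be the frozen solution from Lemma \ref{L:decay}. Fact (c), applied to $G'-cV$, gives $c'=1+O(\cE+e)$ such that
\[
|G'-c'V|\le CM^{-c_1}(\cE+e)\,V\quad\text{on }T_{r/M}(z),\qquad M\ge4.
\]
Fix $M$ with $CM^{-c_1}\le1/4$. Since $\|V\|_{z,r/M}\ge c_M>0$, we get
\[
\|G-c'V\|_{z,r/M}\le(\tfrac14\cE+C_Me)\|V\|_{z,r/M}.
\]
If $\cE$ and $e$ are below a fixed constant, then $\|G\|_{z,r/M}\ge\frac12\|V\|_{z,r/M}$. Therefore
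\begin{equation}\label{E:step}
\cE_{z,r/M}(G,V)\le\tfrac12\cE_{z,r}(G,V)+Ce .
\end{equation}

Next we change the matrix. Let $V_0,V_1$ be the pulled back functions from (a) for the same graph and two close matrices $S_0,S_1$. By the continuity in (a) and scaling, $\cE_{z,r}(V_1,V_0)$ is small for all $r>0$. The energy estimate shows that, at each scale, $V_1$ is within relative distance $C|S_1-S_0|$ of a null solution for $S_0$. So \eqref{E:step} holds for the pair $V_1,V_0$ with $e=|S_1-S_0|$. Taking the supremum over $r$ gives
\[
\cE_{z,r}(V_1,V_0)\lesssim|S_1-S_0| .
\]
Now $|S_{z,r/M}-S_{z,r}|\le\fd(r/M,z)\lesssim e(z,r)$. By the triangle inequality, as long as $\cE(z,r)$ is small,
\[
\cE(z,r/M)\le\tfrac12\cE(z,r)+Ce(z,r).
\]

By \eqref{E:start} and the continuity in (a), $\cE(z,r)=o(1)$ for $1/(4M)\le r\le1/4$. Induction gives
\[
\cE(z,r)\le o(1)\,r^{c}+C\sum_{j\ge1,\ M^jr\le1/4}2^{-j}e(z,M^jr),
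\]
and the lemma follows from \eqref{E:e}.
\end{proof}

From now on derivatives are taken in the original variables $(X,t)$.

\begin{lemma}\label{L:W}
On $\rho(T_{c_0})$, for a fixed $c_0>0$, there are a smooth function $W>0$ and a function $\beta\ge\alpha$ with the following properties, where $Z=W/\delta$:
\begin{gather}
|G-W|\le o(1)W,\qquad |\nabla_xW|\le L'\partial_0W,\qquad \partial_0W\approx Z,\qquad \delta|D^2W|\lesssim Z,\label{E:W1}\\
\delta|S:D^2W|+\delta|W_t|+\delta^2|\nabla W_t|\lesssim\min(1,\beta)\,Z,\label{E:W2}\\
\int_{T_r(z)}\beta^2\,\frac{dY\,dt}y=o(1)\,r^{n+1}.\label{E:W3}
\end{gather}
Moreover, for Lipschitz $\phi$ compactly supported in $\rho(T_{c_0})$,
\begin{equation}\label{E:W4}
\Big|\int W\phi_t+S\nabla W\cdot\nabla\phi\Big|\lesssim\int\beta Z\,\big(|\nabla\phi|+\delta|\phi_t|\big).
\end{equation}
\end{lemma}

\begin{proof}
Take a Whitney decomposition into boxes $I_i$ with a subordinate smooth partition of unity $\varphi_i$. For each $i$ consider the pairs $(z,r)$, with $r$ comparable to the size of $I_i$, for which $T_{r/2}(z)$ contains a fixed enlargement of $I_i$. Choose one such pair $(z_i,r_i)$ at which $\beta_i=\cE+e$ is at most its quadratic mean over these pairs. By Lemmas \ref{L:decay} and \ref{L:excess},
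\[
\sum_{I_i\subset T_R}\beta_i^2r_i^{n+1}=o(1)R^{n+1}.
\]

Let $V_i$ be the best multiple of $V_{z_i,r_i}$, regarded as a function of $X$ alone. Put $G_i=\|G\|_{z_i,r_i}$ and $S_i=S_{z_i,r_i}$. On the enlarged box we have $\fd\lesssim\beta_i$, and hence $|\rho(Y,t)-\rho(Y,t_{z_i})|\lesssim\beta_ir_i$. So there $V_i\approx G_i$, and the quadratic mean of $G-V_i$ is $O(\beta_iG_i)$. Also $G-V_i$ solves the adjoint equation with right side $\di E$, where $|E|\lesssim\beta_iG_i/r_i$. By interior estimates, on a slightly smaller box,
\[
|G-V_i|\lesssim\beta_iG_i,\qquad\Big(\fint|\nabla(G-V_i)|^2\Big)^{1/2}\lesssim\beta_iG_i/r_i .
\]

For neighbouring boxes it follows that $G_i\approx G_j$ and $|V_i-V_j|\lesssim(\beta_i+\beta_j)G_i$. Since $S_i:D^2(V_i-V_j)=(S_j-S_i):D^2V_j$ and $|S_i-S_j|\lesssim\beta_i+\beta_j$, the rescaled derivatives of $V_i-V_j$ obey the same bound.

Put $W=\sum\varphi_iV_i$, and let $\bar\beta_i$ be the largest $\beta_j$ among the neighbours of $I_i$. On $I_i$, the function $W-V_i$ and its rescaled derivatives in space and time are $O(\bar\beta_iG_i)$. Now \eqref{E:W1} and \eqref{E:W2} follow from (b), and \eqref{E:W4} follows from \eqref{E:adj}, if we define on $I_i$
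\[
\beta=\bar\beta_i+\alpha+\big(|\nabla(G-W)|+\alpha|\nabla G|\big)/Z .
\]
The bounds above give \eqref{E:W3}.
\end{proof}

By \eqref{E:W1} and \eqref{E:W2}, $W$ is comparable to a constant on each Whitney box. Along vertical lines it decays between two positive powers of $\delta$. Also $W\lesssim1$, and $W\approx1$ at height $c_0/2$.

Fix a small $h>0$. Let $Z_h(z)$ be the value of $Z$ at the point above $z$ where $W=h$, and let $\Sigma=\{h<W<2h\}$. Along each vertical line,
\begin{equation}\label{E:layer}
\int\one_\Sigma\,Z^{l}\,\frac{dx_0}\delta\approx Z_h^{\,l}\qquad(l=1,q).
\end{equation}
Define $\Upsilon$ by $\Upsilon=0$ on $[0,h]$, $\Upsilon\in C^1$ and $\Upsilon''=h^{-1}\one_{(h,2h)}$. Below, $\Upsilon$ and its derivatives are evaluated at $W$. We let $\zeta\ge0$ be a smooth cutoff at parabolic scale $r$ that equals $1$ on $\rho(T_r(z))$ and whose support meets $\Omega$ inside $\rho(T_{Cr}(z))$.

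\subsection{A lower bound for the flux}

\begin{lemma}\label{L:flux}
If $W(r,z)\ge h$, then $Z(r,z)\lesssim\fint_{Q_{Cr}(z)}Z_h$.
\end{lemma}

\begin{proof}
If $W(r,z)\le C_1h$, then $Z_h\approx Z(r,z)$ on $Q_r(z)$, with constants depending on $C_1$. So assume $W(r,z)>C_1h$, with $C_1$ large. Put $S_0=S_{z,Cr}$, and use \eqref{E:W4} with $\phi=\zeta\Upsilon'$. Since $\int W\phi_t=\int\Upsilon\zeta_t$, we get
\[
\int\Upsilon\,(S_0:D^2\zeta-\zeta_t)\lesssim\int_\Sigma\zeta(1+\beta)\frac Z\delta+\frac1r\int_{T_{Cr}(z)}(\beta+|S-S_0|)Z .
\]
By \eqref{E:W3}, the mean of $\beta$ over each Whitney box is $o(1)$. So the first term on the right is $O(\int_{Q_{Cr}(z)}Z_h)$. By \eqref{E:d} and the decay of $W$, the second is $o(1)r^nW(r,z)$.

On the left, $|\Upsilon-W|\le2h$. By Lemma \ref{L:excess} and \eqref{E:W1}, $W$ is within $o(1)W(r,z)$ in mean of a time-independent function $V$ as in (a), both being extended by zero. For this function, $\int V\zeta_t=0$ and $\int V\,S_0:D^2\zeta\gtrsim r^nW(r,z)$ by (a). Hence $r^nW(r,z)\lesssim\int_{Q_{Cr}(z)}Z_h$.
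\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{L:ibp}
We have
\[
\int_\Sigma\zeta\,\frac{Z^q}\delta\lesssim\int_{\{W>h\}\cap\supp\zeta}\Big(\frac{\beta^2}\delta+\frac1r\Big)Z^q .
\]
\end{lemma}

\begin{proof}
Write $\xi=\nabla W$, $H=D^2W$, $w=F(S,\xi)\approx Z^s$ and $\gamma=\delta|H|/Z\lesssim1$. Then
\[
|\nabla w|\lesssim(\gamma+\beta)Z^s/\delta,\qquad |w_t|\lesssim\beta Z^s/\delta^2 .
\]
We write $U_1\simeq U_2$ if $|\int\zeta(U_1-U_2)|$ is bounded by a constant times
\[
\mathrm{Err}=\int_{W>h}\zeta\,\beta(\beta+\gamma+\one_\Sigma)\frac{Z^q}\delta+\frac1r\int_{\{W>h\}\cap\supp\zeta}(1+\beta)Z^q .
\]
In each integration by parts below, the terms with a derivative on $\zeta$ are bounded by the second integral. Repeated indices are summed, and $F_a=\partial F/\partial\xi_a$.

\emph{Step 1: the main identity.} Let $\mathbf v_j=F_aS_{ij}W_{ia}$. Then
\[
\di\mathbf v=\cQ(H)+F_a\,\partial_a(S:H)+O(\beta\gamma Z^s/\delta^2).
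\]
Multiply by $\Upsilon$ and integrate by parts in both terms containing third derivatives. By Euler's identity $F_a\xi_a=sw$ and by \eqref{E:W2},
\[
\Upsilon\cQ(H)\simeq-\Upsilon'\,\mathbf v\cdot\xi+s\Upsilon'w\,S:H .
\]
The chain rule gives
\[
\mathbf v\cdot\xi=S\xi\cdot\nabla w-sw\,\frac{(S\xi)_l\,\xi_i\xi_j}{S\xi\cdot\xi}\,\partial_lS_{ij}.
\]
Also $S:H=\di(S\nabla W)-\xi_i\partial_jS_{ij}$, and
\[
-\Upsilon'S\xi\cdot\nabla w\simeq\Upsilon''w\,S\xi\cdot\xi+\Upsilon'w\di(S\nabla W).
\]
Therefore
\begin{equation}\label{E:id}
\Upsilon\cQ(H)\simeq\Upsilon''w\,S\xi\cdot\xi+q\Upsilon'w\di(S\nabla W)+s\Upsilon'\,\tau^{ij}\cdot\nabla S_{ij},
\end{equation}
where
\[
\tau^{ij}=w\,\xi_i\Big(\frac{\xi_j\,S\xi}{S\xi\cdot\xi}-e_j\Big).
\]
We show that the last two terms in \eqref{E:id} are errors.

\emph{Step 2: the derivatives of $S$.} Each $\tau=\tau^{ij}$ is orthogonal to $\xi$. This is where the factor $(S\xi\cdot\xi)^s$ in $F$ is used. The antisymmetric matrix $\Xi_{lm}=(\tau_l\xi_m-\tau_m\xi_l)/|\xi|^2$ satisfies $\Xi\xi=\tau$ and $|\nabla\Xi|\lesssim(\gamma+\beta)Z^s/\delta$. Since $\Xi_{lm}\partial_l\partial_mS_{ij}=0$,
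\[
\Upsilon'\tau\cdot\nabla S_{ij}=\Xi_{lm}\,\partial_m\Upsilon\,\partial_lS_{ij}\simeq-\Upsilon\,\partial_m\Xi_{lm}\,\partial_lS_{ij}\simeq0 .
\]

\emph{Step 3: the time derivative.} Use \eqref{E:W4} with $\phi=\zeta\Upsilon'w$, and integrate by parts twice in $t$. This gives
\[
\Upsilon'w\di(S\nabla W)\simeq-\Upsilon'W_t\,w\simeq\Upsilon w_t .
\]
Let $\Upsilon_1(W)=\int_0^W\Upsilon$ and $\nu=1/\partial_0W$. Then $\Upsilon w_t=\nu\,\partial_0\Upsilon_1\,w_t$. On the other hand, $\nu\,\partial_t\Upsilon_1\,\partial_0w=\nu\Upsilon W_t\,\partial_0w\simeq0$. In the difference of these two expressions we integrate by parts, and the mixed derivatives of $w$ cancel:
\[
\Upsilon w_t\simeq\nu\,(\partial_0\Upsilon_1\,w_t-\partial_t\Upsilon_1\,\partial_0w)\simeq-\Upsilon_1\,(w_t\,\partial_0\nu-\nu_t\,\partial_0w)\simeq0 .
\]
The last step uses $\Upsilon_1\le W^2$, $|\partial_0\nu|\lesssim\gamma/W$ and $|\nu_t|\lesssim\beta/(\delta W)$.

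\emph{Step 4: conclusion.} We have shown $\Upsilon''w\,S\xi\cdot\xi-\Upsilon\cQ(H)\simeq0$. The first term is comparable to $\one_\Sigma Z^q/\delta$, and $\Upsilon\ge W/4$ where $W\ge2h$. By \eqref{E:Q} and \eqref{E:W2},
\[
\int\zeta\,\big(\one_\Sigma+\gamma^2\one_{\{W\ge2h\}}\big)\frac{Z^q}\delta\lesssim\mathrm{Err}.
\]
All these integrals are finite. The Cauchy--Schwarz inequality absorbs the terms of $\mathrm{Err}$ containing $\gamma$ and $\one_\Sigma$, and the lemma follows.
\end{proof}

\noindent{\it Proof of Lemma \ref{L:N}.}
By Lemma \ref{L:flux}, the truncated non-tangential maximal function of $Z\one_{\{W>h\}}$ is dominated by a local Hardy--Littlewood maximal function of $Z_h$. Consider the right side in Lemma \ref{L:ibp}. By Carleson's inequality and \eqref{E:W3}, the term with $\beta^2$ is $o(1)\int_{Q_{C_2r}(z)}Z_h^q$, for a fixed large $C_2$. In the other term, the region $\delta<\eps r$ contributes at most $C\eps\int_{Q_{C_2r}(z)}Z_h^q$. The rest contributes at most $C_\eps r^{n+1-q}$, because $W\lesssim1$.

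At points of $Q_r(z)$ above which $\Sigma$ reaches height $r$, we have $Z_h\lesssim1/r$. At the other points we use \eqref{E:layer}. Thus
\[
r^q\int_{Q_r(z)}Z_h^q\le C_\eps+\big(C\eps+o(1)\big)\,r^q\int_{Q_{C_2r}(z)}Z_h^q .
\]
Let $\mathcal X$ be the supremum of the left side over all cubes with $Q_{2C_2r}(z)\subset Q_{c_0/2}$. It is finite, since $Z_h$ is bounded for fixed $h$. The cube $Q_{C_2r}(z)$ is covered by boundedly many cubes of radius $r/4$ from the same family. Hence $\mathcal X\le C_\eps+(C\eps+o(1))\mathcal X$.

Choosing $\eps$ and then $\eta$ gives $\mathcal X\le C$, uniformly in $h$. Apply Lemma \ref{L:flux} and the maximal theorem once more, and let $h\to0$. This bounds $N^c(Z)$ in $L^q(Q_c)$. Finally, $G/\delta\approx Z$. \qed

\section{$L^p$ solvability}

\begin{lemma}\label{L:main}
Let $p=1+1/s$, and suppose that an $s$-weight of aperture $L'>L$ exists. If $\eta$ is small enough, the $L^{\tilde p}$ Dirichlet problem is solvable for all $p<\tilde p\le\infty$.
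\end{lemma}

\begin{proof}
We fix $\eta$, return to the original coefficients, and let constants depend also on $\eta,r_0,d,M_0$. Let $r_1$ be a small multiple of $r_0$. A continuous solution that vanishes on an open piece of the boundary is a null solution near that piece. To see this, apply the energy estimate to $(\pm u-\eps)_+$ and let $\eps\to0$.

\emph{Step 1: data with small support.} Let $f\ge0$ be supported in $\Delta_r$, with $r\le r_1$ and centre at time $0$. We claim that
\begin{equation}\label{E:loc}
u\lesssim\Big(r^{-n-1}\int f^p\,d\sigma\Big)^{1/p}\qquad\text{on }\Omega\setminus B_{3r}.
\end{equation}

Let $\chi=u\one_{B_{4r}\setminus B_{2r}}$. On each time slice, Hardy's inequality and the smallness of $\delta|\B|$ near the boundary give $|\int\phi\,\B\cdot\nabla\phi|\le\frac\lambda2\|\nabla\phi\|_2^2+Cr_0^{-2}\|\phi\|_2^2$. So the theorem of Lions \cite[Theorem III.2.1]{Sh}, used with an exponential weight in time, gives a function $g$ on $\Omega\cap\{|t|<25r^2\}$ with the following properties. It has zero lateral trace, and
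\[
\|\nabla g\|_2+\|g/\delta\|_2+r^{-1}\|g\|_2\lesssim r\|\chi\|_2 .
\]
Also, the integral in \eqref{E:adj} equals $\int\chi\phi$ for all $\phi$ vanishing near the lateral boundary and near $t=-25r^2$. In particular, $g$ is an adjoint null solution in $B_{2r}$.

Let $\chi_h$ be a cutoff at parabolic scale $h$, equal to $0$ for $\delta<h$ and to $1$ for $\delta>2h$. Take $\phi=u\chi_h$, and subtract \eqref{E:pde} tested against $g\chi_h$. We get
\[
\int\chi u\chi_h=\int gu\,\partial_t\chi_h+uA\nabla\chi_h\cdot\nabla g-gA\nabla u\cdot\nabla\chi_h-gu\,\B\cdot\nabla\chi_h .
\]
Outside $B_{3r/2}$ the right side tends to $0$ with $h$, since $|\nabla u|+u/\delta$ and $|\nabla g|+|g|/\delta$ are square integrable there. Inside $B_{3r/2}$ we use the Caccioppoli inequality on Whitney boxes and the continuity of $u$. In the limit, by Lemma \ref{L:N},
\[
\|\chi\|_2^2\lesssim\int f\,N^{cr}(g/\delta)\,d\sigma\lesssim\|f\|_p\;r^{(n+1)/q}\;r^{1-(n+2)/2}\|\chi\|_2 .
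\]
So the quadratic mean of $u$ over $B_{4r}\setminus B_{2r}$ obeys the bound in \eqref{E:loc}. Lemma \ref{L:decay} and the interior estimates give \eqref{E:loc} on $\Omega\cap\partial B_{3r}$. The maximum principle extends it to $\Omega\setminus B_{3r}$.

\emph{Step 2: decay in time.} Suppose that $0\le u\le1$ for $t>t_0$, and that $u$ vanishes on $\partial\Omega\cap\{t>t_0\}$. By Lemma \ref{L:decay}, $u\le1/2$ in a layer of fixed thickness along the boundary for $t>t_0+r_1^2$. Every other point is reached from that layer by an interior Harnack chain of bounded length. Harnack's inequality for $1-u$ gives $u\le1-c$ for $t>t_0+C$. By iteration, $u\le Ce^{-c(t-t_0)}$.

\emph{Step 3: summation.} Let $P$ lie in the cone with vertex $z\in\partial\Omega$. Write $|f|=\sum f_i$ by a partition of unity subordinate to boundedly overlapping balls $\Delta_{r_i}(z_i)$, with $r_i=\min(r_1,\dist(P,z_i)/10)$.

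For each $j\ge0$ there are boundedly many balls with $r_i<r_1$ and $\dist(P,z_i)\approx2^j\delta(P)$. By \eqref{E:loc} and Lemma \ref{L:decay}, each contributes at most $C2^{-ja}M(|f|^p)(z)^{1/p}$ to $|u(P)|$. Here $M$ is the maximal operator over surface balls of radius at most $r_0$. Each time slab of unit length contains boundedly many balls of radius $r_1$. For these we use \eqref{E:loc} and Step 2; slabs later than $P$ contribute nothing. Hence
\[
N(u)(z)\lesssim M(|f|^p)(z)^{1/p}+\sum_{j\in\mathbb Z}e^{-c|j|}\,\|f\|_{L^p(\partial\Omega\cap\{|t-t_z-j|\le1\})}.
\]
For $\tilde p>p$, both terms are bounded in $L^{\tilde p}(\sigma)$ by $C\|f\|_{\tilde p}$, by the maximal theorem and Young's inequality.
\end{proof}

\section{Counterexamples}

\subsection{Iteration of periodic cells}
A \emph{cell} at $m\in\R^{n-1}$ is a pair $(S,\varphi)$. Here $S$ is a constant symmetric matrix with eigenvalues in $[1,\kappa]$, and $\varphi$ is smooth and periodic with respect to some lattice, with $|m+\nabla\varphi|<L$. Let $V$ be the function from (a) for $S$ and the graph $x_0=m\cdot x+\varphi(x)$. Its boundary flux
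\[
K=S\nabla V\cdot(1,-m-\nabla\varphi)
\]
is periodic, and we normalize it to have mean $1$. It depends continuously on $m$.

A continuous function $b\ge0$, compactly supported in $\{|m|<L\}$ and with $b(0)>0$, is \emph{$\tilde q$-expanding} if each $m\in\supp b$ has a cell with
\begin{equation}\label{E:exp}
\fint\big(K\,b(m+\nabla\varphi)\big)^{\tilde q}>b(m)^{\tilde q}.
\end{equation}

\begin{lemma}\label{L:iter}
If a $\tilde q$-expanding function exists for every $\tilde q>q$, then the conclusion of Theorem \ref{T:2} holds.
\end{lemma}

\begin{proof}
Start with $A=I$ and a smooth bounded convex domain in $\{x_0>0\}$ whose boundary contains the disc $\{x_0=0,\ |x|\le2\}$. Fix a pole. We modify the domain and the matrix over disjoint closed cubes $P_j\subset\{|x|<1\}$ that shrink to a point.

After finitely many modifications, the disc will be replaced by the graph of a smooth $\psi$ with $|\nabla\psi|<L$. The matrix $A$ will be smooth on $\R^n$, with eigenvalues in $[1,\kappa]$. Let $G$ be the Green function. Then $K_G=A\nabla G\cdot(1,-\nabla\psi)$ is the density of elliptic measure with respect to $dx$.

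\emph{Step 1: one modification.} Fix one of the cubes $P$ and a $\tilde q$-expanding $b$. Put
\[
\mathcal I=\int_P\big(K_G\,b(\nabla\psi)\big)^{\tilde q}\,dx .
\]
By compactness, finitely many cells suffice for all $m\in\supp b$, and \eqref{E:exp} holds with a factor $1+2c$ on the right, where $c=c(b)>0$. Choose finitely many cutoffs $0\le\chi_i\le1$, supported in disjoint small cubes inside $P$, and cells $(S_i,\varphi_i)$. We arrange that the $i$th cell works at $m=\nabla\psi(x)$ for all $x\in\supp\chi_i$, and that the interiors $U_i$ of the sets $\{\chi_i=1\}$ carry almost all of $\mathcal I$.

Let $\varrho$ be smooth and decreasing, equal to $1$ on $(-\infty,R]$ and to $0$ on $[R^2,\infty)$, with $|y\varrho'(y)|\le2/\log R$. Define
\[
\psi_\eps=\psi+\eps\sum_i\chi_i\,\varphi_i(\cdot/\eps),\qquad
A_\eps=A+\sum_i\chi_i(x)\,\varrho\Big(\frac{x_0-\psi(x)}\eps\Big)(S_i-A).
\]
By convexity, $|\nabla\psi_\eps|<L$ for small $\eps$, and $A_\eps$ has eigenvalues in $[1,\kappa]$. For large $R$ we have $\delta|\nabla(A_\eps-A)|\le\sa(\delta)$, where
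\begin{equation}\label{E:a}
\sa(r)=C'r\,\one_{(0,CR^2\eps)}(r)+\frac C{\log R}\,\one_{(R\eps/C,\,CR^2\eps)}(r)
\end{equation}
and $C'$ does not depend on $R$ or $\eps$. This remains true after later modifications, if they are small compared with $\eps$. The norm of $\sa$ in $L^2(dr/r)$ is $O(C'R^2\eps+(\log R)^{-1/2})$. So it is as small as we wish if $R$ is large and then $\eps$ is small.

\emph{Step 2: the gain.} Fix $R$, and let $G_\eps$ be the new Green function. The two problems coincide outside a boundary layer of thickness $O(\eps)$. Let $\mathsf s$ be the supremum of $G_\eps$ over this layer. Since $G\lesssim\delta$, the maximum principle gives $|G_\eps-G|\le\mathsf s+C\eps$ outside the layer. By boundary H\"older continuity, $\mathsf s$ is at most half the supremum of $G_\eps$ over a layer that is thicker by a fixed factor. Hence $\mathsf s\le\mathsf s/2+C\eps$, and
\begin{equation}\label{E:Geps}
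|G_\eps-G|\le C\eps .
\end{equation}

Blow up $G_\eps$ at scale $\eps$ at a boundary point over $x\in U_i$, and put $m=\nabla\psi(x)$. By Schauder estimates, subsequences converge locally in $C^1$ up to the boundary. The limit $V_R$ lives on a translate of the domain of the $i$th cell at $m$. It solves the equation with matrix $A+\varrho\,(S_i-A)$, where $A$ is frozen at the base point and $\varrho$ is evaluated at the height above the plane of slope $m$. It vanishes on the boundary, and by \eqref{E:Geps} it differs from the linear part of $G$ by a bounded function.

By the maximum principle, these properties determine $V_R$. So $V_R$ is periodic, and its mean boundary flux equals its flux at infinity, which is $K_G(x)$. Write the boundary flux as $K_G(x)K_R$. The base point may vary with $\eps$ in this argument, so the convergence is locally uniform in $U_i$. The new value $\mathcal I_\eps$ of $\mathcal I$ therefore satisfies
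\[
\liminf_{\eps\to0}\mathcal I_\eps\ge\sum_i\int_{U_i}K_G^{\tilde q}\fint\big(K_R\,b(\nabla\psi(x)+\nabla\varphi_i)\big)^{\tilde q}\,dx .
\]

The function $V_R$ is positive, has fixed mean flux, and solves the equation with matrix $S_i$ up to height $R$. By (a) and Schauder estimates, $K_R\to K$ as $R\to\infty$. By Fatou's lemma, $\mathcal I_\eps\ge(1+c)\mathcal I$ if $R$ is large and then $\eps$ is small.

\emph{Step 3: the limit.} Let $q_j\downarrow q$. Over $P_j$ we use a $q_j$-expanding function. Initially $\mathcal I>0$, since $b(0)>0$. So after finitely many modifications, $\int_{P_j}K_G^{q_j}>j$. By \eqref{E:Geps} and Schauder estimates, modifications over later cubes change $K_G$ on $P_j$ by as little as we wish. We let the parameters $\eps$ decrease so quickly that the domains and the Green functions converge and all these inequalities survive. We also make the sum of the norms of the functions \eqref{E:a} small.

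The limit cylinder $\mathcal O\times\R$ has character $(L,0,r_0,d)$ for small $r_0$, and the limit matrix is smooth in $\mathcal O$. Its oscillation on the Whitney ball at distance $\delta$ from the boundary is bounded by a function of $\delta$ with small norm in $L^2(d\delta/\delta)$. This gives (i) in Theorem \ref{T:2}.

The density $K_G$ belongs to no $L^{\tilde q}$ with $\tilde q>q$. Elliptic $L^p$ solvability would give the reverse H\"older inequality with exponent $q$ \cite[Theorem 1.7.3]{Ke2}, and hence higher integrability by Gehring's lemma. So the elliptic problem is not solvable.

Finally, parabolic solvability would imply elliptic solvability. Take data $f_0(X)\chi(t/T)$, where $f_0$ is continuous and $\chi$ is a cutoff equal to $1$ on $[-2,2]$. By exponential decay in time, the solutions converge uniformly on $|t|\le T$ to the elliptic solution with data $f_0$ as $T\to\infty$. Divide the parabolic estimate by $T^{1/p}$ and let $T\to\infty$.
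\end{proof}

\subsection{Expanding functions}
Let $f$ solve \eqref{E:ode}, let $\Theta=\Theta(p,\kappa)$, and let $0\le\theta_1<\Theta$. With $\theta$ the angle between $\xi$ and $e_0$, put $\Phi=|\xi|^{-s}f(\theta+\theta_1)$ for $\theta<\Theta-\theta_1$, and $\Phi=0$ otherwise. Define
\[
b_{\theta_1}(m)=\Phi(1,-m)^{1/q}.
\]
For a cell, $F(\nabla V)=K^s\,b_{\theta_1}(m+\nabla\varphi)^q$ on the boundary, and $F(\nabla V)\to b_{\theta_1}(m)^q$ at infinity. If $F$ is smooth on the range of $\nabla V$, Green's formula for $V$ and $F(\nabla V)$ gives
\begin{equation}\label{E:green}
\fint\big(K\,b_{\theta_1}(m+\nabla\varphi)\big)^q-b_{\theta_1}(m)^q=\fint\int_{x_0>m\cdot x+\varphi}V\,\cQ(D^2V)\,dx_0\,dx .
\end{equation}

\begin{lemma}\label{L:plane}
Let $\Theta-\theta_1<\arctan L$ and $\tilde q>q$. Then $b=b_{\theta_1}$ satisfies \eqref{E:exp}, for a suitable cell, at every $m\in\supp b$, except possibly at $m=0$ when $\theta_1>0$.
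\end{lemma}

\begin{proof}
Let $\mathcal P$ be a plane containing $e_0$ and $(0,m)$. If $b(m)=0$, take any small nonconstant periodic $\varphi$ with $\nabla\varphi$ parallel to $m$. Then $m+\nabla\varphi$ enters $\{b>0\}$, and \eqref{E:exp} holds.

Let $b(m)>0$. Equation \eqref{E:ode} is autonomous, so the restriction of $\Phi$ to $\mathcal P$ satisfies it near $(1,-m)$. Let $S$ be the matrix from the equality case of Lemma \ref{L:2d} on $\mathcal P$, and the identity on $\mathcal P^\perp$. Let $\xi$ be the multiple of $(1,-m)$ with flux $1$. Choose $\zeta\in\mathcal P+i\mathcal P$ with $S\zeta\cdot\zeta=0$ and $\operatorname{Im}\zeta=\xi$, and put
\[
V=\xi\cdot X+\tau\operatorname{Re}e^{i\zeta\cdot X}.
\]
For small $\tau$, the zero set of $V$ near the hyperplane $\xi\cdot X=0$ is a periodic graph of slope $m+O(\tau)$. This defines a cell.

Above the graph, $\nabla V-\xi$ and $D^2V$ are $O(\tau)$ and decay exponentially. By \eqref{E:2d} and the choice of $S$, $\cQ(D^2V)=O(\tau^3)$, again with exponential decay. So by \eqref{E:green}, the function $\mathcal Z=K\,b(m+\nabla\varphi)$ has $L^q$ mean $b(m)+O(\tau^3)$.

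Now $\mathcal Z$ is a smooth positive function of $\nabla V$, homogeneous of degree one. Hence its gradient within $\mathcal P$ is not zero. To first order in $\tau$, the boundary values of $\nabla V$ trace a nondegenerate ellipse in $\mathcal P$ around $\xi$. So the variance of $\mathcal Z$ is at least $c\tau^2$, while its oscillation is $O(\tau)$. Its $L^{\tilde q}$ mean therefore exceeds its $L^q$ mean by at least $c'\tau^2$. This gives \eqref{E:exp} for small $\tau$.
\end{proof}

\begin{lemma}\label{L:three}
Let $n\ge3$ and $s\ne1$. There are cells at $m=0$, with $\nabla\varphi$ arbitrarily small, for which $b_0$ satisfies \eqref{E:exp} with exponent $q$.
\end{lemma}

\begin{proof}
Take $S=\operatorname{diag}(1,\kappa,\dots,\kappa)$, and rescale $x$ by $\sqrt\kappa$ so that the operator becomes the Laplacian. Since $f''(0)=-\cH(0)=s-\kappa qs$, in the new variables
\[
F(\xi)=\xi_0^s-\tfrac12s(s-1)\,\xi_0^{s-2}|\xi'|^2+O(|\xi'|^4)
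\]
near $e_0$. Choose unit vectors $\ell_1,\ell_2,\ell_3\in\R^{n-1}$ with sum zero, which is possible because $n\ge3$. Put $\phi=\sum_j\cos(\ell_j\cdot x)$. Then $\Delta\phi=-\phi$, and
\[
\fint|\nabla\phi|^2=\fint\phi^2,\qquad \fint\phi|\nabla\phi|^2=\frac12\fint\phi^3,\qquad\fint\phi^3=\frac32 .
\]

For small $\tau$, the function $V=x_0+\tau e^{-x_0}\phi$ defines a cell, with $\nabla\varphi=O(\tau)$. The part of $F(\nabla V)$ of order at most one in $\tau$ is harmonic. The next two terms are $\tau^2e^{-2x_0}p_2+\tau^3e^{-3x_0}p_3$, where
\[
p_2=\frac{s(s-1)}2\big(\phi^2-|\nabla\phi|^2\big),\qquad p_3=\frac{s(s-1)(s-2)}6\big(3\phi|\nabla\phi|^2-\phi^3\big).
\]
The right side of \eqref{E:green} is $\fint\int V\Delta[F(\nabla V)]$. Replacing the domain of integration by $\{x_0>0\}$ changes it by $O(\tau^4)$. Integrating in $x_0$, we find that it equals
\[
\tau^2\fint p_2+\tau^3\fint(\phi p_2+p_3)+O(\tau^4)=\frac{s(s^2-1)}8\,\tau^3+O(\tau^4).
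\]
For $s\ne1$ this is positive when $\tau$ is small and has the right sign.
\end{proof}

\end{document}
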